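\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\HH}{\mathscr H}
\newcommand{\CC}{\mathscr C}
\newcommand{\LL}{\mathscr L}
\newcommand{\Q}{\mathscr Q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pt}{\smallskip\noindent$\bullet$\ \ }

\title{Three-dimensional inverse acoustic scattering without compact support: a nonlinear Helgason theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the response operator of the scattering system governed by $u_{tt}-\Delta u+qu=0$ in $\R^3$, and let $R^\xi$ be its part corresponding to the controls delayed by $\xi>0$. Belishev and Vakulenko recovered $q|_{|x|>\xi}$ from $R^\xi$ for compactly supported $q$.

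We remove the assumption of compact support. If real bounded potentials $q_1,q_2$ are $O(|x|^{-2-\varepsilon})$ and their difference decreases faster than every power of $|x|$, then $R_1^\xi=R_2^\xi$ holds if and only if $q_1=q_2$ for $|x|>\xi$. In the linearized problem no fixed power of decay suffices. When the difference has compact support, we also find the exact region determined by data from two arbitrary open sets of directions. The main tool is a controllability theorem for controls of polynomial growth.
\end{abstract}

\section{Introduction}

\subsubsection*{About the paper}

Belishev and Vakulenko \cite{BV} applied the boundary control (BC-) method \cite{B97} to time-domain scattering by a bounded, compactly supported potential. They showed that the response to controls delayed by $\xi$ determines the potential outside the ball of radius $\xi$.

In the Born approximation these data are integrals of the potential over the planes that miss the ball. For such integrals, Helgason's support theorem \cite{Hel} requires only rapid decay. We prove that rapid decay also suffices in the nonlinear problem, and that it is needed only for the difference of the two potentials. We then localize the result with respect to directions.

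\subsubsection*{Setups and results}

\pt All functions are real. We write $x=r\omega$ with $r=|x|$, and denote by $B_\xi(x)$ the open ball, $B_\xi:=B_\xi(0)$. Put $\Sigma:=[0,\infty)\times S^2$. Let $\Q$ be the class of $q\in L_\infty(\R^3)$ such that
\[
\int_0^\infty m(s)\,ds<\infty,\qquad m(s):=\operatorname*{ess\,sup}_{|x|\geqslant s}\,|x|\,|q(x)|.
\]
It is translation invariant and contains all bounded $q=O(r^{-2-\varepsilon})$. A function is \emph{rapidly decreasing} if it is $O(r^{-M})$ for every $M$.

For $q\in\Q$ and a \emph{control} $f\in\F:=L_2(\Sigma)$, the \emph{wave} $u=u^f$ satisfies
\begin{align}
&u_{tt}-\Delta u+qu=0 &&\text{in }\R^3\times\R;\label{eq1}\\
&u=0 &&\text{for }|x|<-t;\label{eq2}\\
&\lim_{s\to+\infty}(s+\tau)\,u((s+\tau)\omega,-s)=f(\tau,\omega) &&\text{in }L_2(\Sigma).\label{eq3}
\end{align}
The \emph{response operator} $R:\F\to\F$ is
\[
(Rf)(\tau,\omega):=\lim_{s\to+\infty}(s+\tau)\,u^f((s+\tau)\omega,s).
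\]
Both objects are constructed in Section 2. Let $X^\xi$ be multiplication by the indicator of $\{\tau\geqslant\xi\}$, and put $X_\xi:=I-X^\xi$, $\F^\xi:=X^\xi\F$, $R^\xi:=X^\xi R\upharpoonright\F^\xi$. An index $j=1,2$ marks the objects that correspond to a potential $q_j$.

\pt The main result is the following.

\begin{Theorem}\label{T1}
Let $q_1,q_2\in\Q$, let $q_1-q_2$ be rapidly decreasing, and let $\xi>0$. Then $R_1^\xi=R_2^\xi$ if and only if $q_1=q_2$ almost everywhere in $\{|x|>\xi\}$.
\end{Theorem}

The proof gives a procedure that recovers $q|_{|x|>\xi}$ from $R^\xi$ whenever $q$ is a rapidly decreasing perturbation of a known $q_*\in\Q$. The case of \cite{BV} is $q_*=0$ with $q$ of compact support.

For an open set $\Gamma\subset S^2$, let $\F^\xi_\Gamma$ consist of the $f\in\F^\xi$ that vanish for $\omega\notin\Gamma$.

\begin{Theorem}\label{T2}
Let $q_1,q_2\in\Q$, let $q_1-q_2$ have compact support, let $\xi\geqslant0$, and let $\Gamma_1,\Gamma_2\subset S^2$ be nonempty open sets. Then
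\[
(R_1f,g)=(R_2f,g)\qquad\text{for all }f\in\F^\xi_{\Gamma_1},\ g\in\F^\xi_{\Gamma_2}
\]
if and only if $q_1=q_2$ almost everywhere in the union of the half-spaces
\[
\{x\mid x\cdot(\omega_1+\omega_2)>2\xi\},\qquad \omega_1\in\Gamma_1,\ \omega_2\in\Gamma_2 .
\]
\end{Theorem}

The apertures $\Gamma_1,\Gamma_2$ may be arbitrarily small and disjoint. By Theorem \ref{T1}, a rapidly decreasing difference has compact support as soon as $R_1^\eta=R_2^\eta$ for one $\eta$, however large.

\subsubsection*{Comments}

\pt The scheme of the solution is due to Belishev and Vakulenko. One expresses the inner products of waves through $R$, compensates for the lack of controllability by growing controls, and builds a model of the space of states \cite{BV07,BV08,BV}. The controllability result used in \cite{BV} is proved in \cite{BV24} for compactly supported potentials, and the later paper \cite{BV26} keeps this assumption.

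The new ingredient here is Theorem \ref{T3}, which gives controllability for every $q\in\Q$. To prove it, we construct waves that are supported outside the light cone and orthogonal to polynomials in $t$. Such waves can be integrated in time many times without enlarging their support.

\pt Theorem \ref{T3} is dual to a statement on unique continuation from infinity. S\'a Barreto proved a Helgason-type theorem for radiation fields of metrics that are warped products near infinity \cite{SB1}. He also proved a local theorem for compactly supported data \cite{SB2}, which is close to our Lemma \ref{Lrunge}. The theorems of \cite{ASS,AS} allow time-dependent potentials, but need the absence of radiation on at least the whole exterior of a double cone. A delay $\xi>0$ does not provide this. The operator $G$ of Lemma \ref{LG} is related to the construction of non-radiative waves in \cite{CL}.

\pt Theorem \ref{T2} is a nonlinear version of the local support theorem of Strichartz \cite{Str}. For compactly supported potentials, the half-spaces with $\omega_1=\omega_2$ can also be obtained from \cite{BV} by moving the origin. Data on disjoint sets in bounded domains are studied in \cite{KKLO}. Without localization in time, fewer directions suffice. Two opposite incident waves determine a smooth compactly supported potential \cite{RS}, and backscattering determines a convex support under a sign condition \cite{HZZZ}.

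\section{Forward problem}

\subsubsection*{Unperturbed system}

\pt Put $\Box:=\partial_t^2-\Delta$, $\HH:=L_2(\R^3)$, $\LL:=L_1(\R;\HH)$, and
\[
D:=\{(x,t)\mid |t|\leqslant r\},\qquad \|U(t)\|_e^2:=\|\nabla U(t)\|^2+\|U_t(t)\|^2 .
\]
A function of finite energy has $U\in C(\R;\dot H^1)$ and $U_t\in C(\R;\HH)$. We write $\check U(x,t):=U(x,-t)$ and $\check f(\tau,\omega):=f(-\tau,-\omega)$.

We use the translation representation \cite[Ch.~IV]{LP}. The formula
\begin{equation}\label{free}
U_0^f(x,t):=\frac1{2\pi}\int_{S^2}f(t+x\cdot\theta,\theta)\,d\theta,\qquad f\in L_2(\R\times S^2),
\end{equation}
gives all finite energy solutions of $\Box U=0$, and $\|U_0^f(t)\|_e^2=2\|f\|^2$. For $u_0^f:=\partial_tU_0^f$ one has, in $\HH$,
\begin{equation}\label{rad}
\lim_{t\to-\infty}\Big[u_0^f-\frac{f(t+r,\omega)}r\Big]=0,\qquad
\lim_{t\to+\infty}\Big[u_0^f+\frac{f(t-r,-\omega)}r\Big]=0 .
\end{equation}
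By (\ref{free}), $U_0^{\check f}=\check U_0^f$. Also, $U_0^{X^0f}$ vanishes for $t<-r$ and $U_0^{X_0f}$ vanishes for $t>r$.

\pt For $h\in\LL$, let $E_+h$ and $E_-h$ be the retarded and advanced solutions of $\Box w=h$. They obey
\[
\|E_+h(t)\|_e\leqslant\int_{-\infty}^t\|h(s)\|\,ds,\qquad \|E_-h(t)\|_e\leqslant\int_t^\infty\|h(s)\|\,ds .
\]
Their difference is a free wave of energy norm at most $\|h\|_\LL$. This defines an operator $N$ by
\begin{equation}\label{N}
E_+h-E_-h=U_0^{Nh},\qquad \sqrt2\,\|Nh\|\leqslant\|h\|_\LL .
\end{equation}
A \emph{future set} is a set $\{t\geqslant\gamma(x)\}$ with a $1$-Lipschitz function $\gamma$. If $h$ is supported in a future set, so is $E_+h$.

\subsubsection*{Perturbed system: spaces and operators}

\pt Let $q\in\Q$ and $H:=-\Delta+q$. Since $m$ is monotone and integrable, $s\,m(s)\to0$ as $s\to\infty$. Hardy's inequality $\|U/r\|\leqslant2\|\nabla U\|$ gives
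\begin{equation}\label{hardy}
\|1_{r\geqslant s}\,qU(t)\|\leqslant2m(s)\|U(t)\|_e .
\end{equation}
Consider the equation
\begin{equation}\label{volt}
w=w_0-E_+(qw)
\end{equation}
in the class of functions supported in $\{t+r\geqslant0\}$ whose energy is bounded on each half-line $t\leqslant T$. In this class (\ref{hardy}) applies with $s=\max(-t,0)$. So (\ref{volt}) is a Volterra equation with an integrable kernel. It has a unique solution, which is given by iteration, and
\[
\sup_{t\leqslant T}\|w(t)\|_e\leqslant C_T\sup_{t\leqslant T}\|w_0(t)\|_e .
\]
Any future set that contains $\supp w_0$ contains $\supp w$. If $q$ is replaced by $1_Dq$, the estimate holds with $T=\infty$, and the solution does not change for $t<r$.

For $w_0=U_0^f$, $f\in\F$, we denote the solution by $U^f$. By (\ref{rad}), $u^f:=\partial_tU^f$ satisfies (\ref{eq1})--(\ref{eq3}). The \emph{control operator}
\[
W:\F\to\HH,\qquad Wf:=u^f(\cdot,0),
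\]
is bounded. For $w_0=E_+h$ we denote the solution by $Eh$. It is the retarded solution of $(\Box+q)w=h$, and for compactly supported $h\in L_2(\R^4)$
\begin{equation}\label{duh}
\partial_tEh(t)=\int_{-\infty}^t\cos\big((t-s)\sqrt H\big)h(s)\,ds .
\end{equation}

\pt The maps $f\mapsto U^f$ and $h\mapsto Eh$ commute with time shifts. We use this to define $Eh$ for all compactly supported $h$, and $U^f$ for all $f\in L_2(\R\times S^2)$ with support bounded below in $\tau$. By (\ref{free}),
\begin{equation}\label{speed}
\supp U^f\subset\Big\{t\geqslant\inf_{(\tau,\theta)\in\supp f}(\tau-x\cdot\theta)\Big\}.
\end{equation}
In particular, $W\F^\xi\subset\HH^\xi:=\{y\in\HH\mid y=0\text{ in }B_\xi\}$.

Moving the origin to a point $z$ replaces $q$ by $q(z+\cdot)$ and $f$ by $f(\tau+z\cdot\omega,\omega)$. Thus
\[
\F(z,\eta):=\{f\in L_2(\R\times S^2)\mid f=0\text{ for }\tau<\eta+z\cdot\omega\}
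\]
plays for the ball $B_\eta(z)$ the role that $\F^\eta$ plays for $B_\eta$.

\pt For $f\in\F$, let $\hat U^f$ solve (\ref{volt}) with $w_0=U_0^f$ and with $1_Dq$ in place of $q$. Then $k:=1_Dq\hat U^f\in\LL$. With $f^+:=f-Nk$ we have $\hat U^f-U_0^{f^+}=-E_-k$, which tends to zero in energy as $t\to+\infty$. Since $\hat U^f=U^f$ for $t<r$, (\ref{rad}) shows that $Rf$ exists and
\begin{equation}\label{R}
(Rf)(\tau,\omega)=-f^+(-\tau,-\omega),\qquad\tau\geqslant0 .
\end{equation}
From now on $p:=q_1-q_2$. For compactly supported potentials, (\ref{C}) below is proved in \cite{BV08}.

\begin{Lemma}\label{Lid}
For $q,q_1,q_2\in\Q$ and $f,g\in\F$,
\begin{align}
(Wf,Wg)&=(f,g)+(Rf,g),\label{C}\\
((R_1-R_2)f,g)&=-\frac12\iint p(x)\,U_1^f(x,t)\,u_2^g(x,-t)\,dx\,dt .\label{Al}
\end{align}
\end{Lemma}

\begin{proof}
{\bf 1.} Put $e_q(U,V):=\int(U_tV_t+\nabla U\cdot\nabla V+qUV)\,dx$. If $(\Box+q)U=h$ and $(\Box+q)V=0$, then $\frac d{dt}e_q(U,V)=(h,V_t)$. By Hardy's inequality and $s\,m(s)\to0$, the integral of $qUV$ over $r\geqslant|t|$ tends to zero as $|t|\to\infty$ if $U,V$ have bounded energy.

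For $t>0$, the function $\check U^g$ is supported in $r\geqslant t$, where $U^f=\hat U^f$. Hence
\[
\lim_{t\to-\infty}e_q(U^f,U^g)=2(f,g),\qquad
\lim_{t\to+\infty}e_q(U^f,\check U^g)=2(f^+,\check g)=-2(Rf,g).
\]
Both forms are constant in time. Their difference at $t=0$ is $2(Wf,Wg)$, which gives (\ref{C}).

{\bf 2.} The function $w:=U_1^f-U_2^f$ satisfies $(\Box+q_2)w=-pU_1^f$. Therefore
\[
\frac d{dt}e_{q_2}(w,\check U_2^g)=\int p\,U_1^f(x,t)\,u_2^g(x,-t)\,dx .
\]
As in part 1, this form tends to $-2((R_1-R_2)f,g)$ as $t\to+\infty$. As $t\to-\infty$ it tends to zero. Indeed, $w$ tends to zero in energy and is supported in $r\geqslant|t|$, where $\check U_2^g$ has bounded energy. Integration gives (\ref{Al}).
\end{proof}

By (\ref{speed}), for $f\in\F^\xi_{\Gamma_1}$ and $g\in\F^\xi_{\Gamma_2}$ the integrand in (\ref{Al}) is supported where
\[
\xi-\sup_{\omega\in\Gamma_1}x\cdot\omega\leqslant t\leqslant\sup_{\omega\in\Gamma_2}x\cdot\omega-\xi .
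\]
This interval has positive length only for $x$ in the union of half-spaces from Theorem \ref{T2}. For $\Gamma_1=\Gamma_2=S^2$ that union is $\{r>\xi\}$. This proves the ``if'' parts of Theorems \ref{T1} and \ref{T2}.

\subsubsection*{Tempered controls}

\pt We call $g\in L_2^{\rm loc}(\Sigma)$ \emph{tempered} if $\|X_Lg\|\leqslant CL^M$ for some $C,M$ and all $L\geqslant1$. By (\ref{speed}), we may define $U^g:=U^{X_Lg}$ in $\{t+r<L\}$. Then $Wg\in L_2^{\rm loc}(\R^3)$ and
\begin{equation}\label{tri}
\|Wg\|_{L_2(B_L)}\leqslant\|W\|\,\|X_Lg\|.
\end{equation}
Denote by $\CC^\xi$ the space of tempered controls that vanish for $\tau<\xi$ and satisfy $Wg\in\HH$. It contains $\F^\xi$.

\begin{Lemma}\label{Ltemp}
Let $q_1,q_2\in\Q$ and let $p$ be rapidly decreasing. Then $\CC_1^\xi=\CC_2^\xi$, and for $g$ in this space
\begin{equation}\label{gram}
\|W_1g\|^2=\|W_2g\|^2+\lim_{T\to\infty}\big((R_1^\xi-R_2^\xi)X_Tg,X_Tg\big).
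\end{equation}
\end{Lemma}

\begin{proof}
{\bf 1.} Let $g$ be tempered and $f:=X_Tg$. All constants below are independent of $T$. By (\ref{volt}), $U_2^f-U_1^f=E_2(pU_1^f)$.

The part of the source in $r<L/2$ is supported in the future set $\{t\geqslant r-L\}$, because $U_1^f$ vanishes for $t<-r$. So it does not affect $(W_2-W_1)f$ in $r>L$, and
\[
\|(W_2-W_1)f\|_{L_2(r>L)}\leqslant C\int_{-\infty}^0\|1_{r\geqslant L/2}\,p\,U_1^f(t)\|\,dt .
\]
For $\lambda\leqslant r<2\lambda$ and $t\leqslant0$, the function $U_1^f$ depends only on $X_{2\lambda}f$ and vanishes for $t<-2\lambda$. By Hardy's inequality, this layer contributes at most $C\lambda^2\|X_{2\lambda}g\|\sup_{r\geqslant\lambda}|p|$. Summing over dyadic $\lambda$, we obtain for every $M$
\begin{equation}\label{tail}
\|(W_2-W_1)X_Tg\|_{L_2(r>L)}\leqslant C_ML^{-M},\qquad L\geqslant2 .
\end{equation}

{\bf 2.} Since $W_jX_Tg=W_jg$ in $B_T$, estimate (\ref{tail}) also holds for $g$ itself. Thus $(W_2-W_1)g\in\HH$, and $\CC_1^\xi=\CC_2^\xi$. By (\ref{C}),
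\[
((R_1-R_2)f,f)=\int(W_1f-W_2f)(W_1f+W_2f)\,dx .
\]
By (\ref{tri}) and (\ref{tail}), the integral over $r>L$ is $O(1/L)$ uniformly in $T$. In $B_L$ we may replace $f$ by $g$ once $T>L$. Letting $T\to\infty$ and then $L\to\infty$, we get (\ref{gram}).
\end{proof}

\section{Controllability}

\subsubsection*{Waves outside the light cone}

\pt For $n\geqslant1$, let $\LL_n$ be the closed subspace of those $h\in\LL$ which satisfy
\begin{equation}\label{mom}
\supp h\subset D,\qquad \check h=(-1)^nh,\qquad \int t^jh(x,t)\,dt=0\quad(0\leqslant j<n).
\end{equation}
Using (\ref{N}), define
\begin{equation}\label{G}
Gh:=E_+h-U_0^{X^0Nh}=E_-h+U_0^{X_0Nh}.
\end{equation}

\begin{Lemma}\label{LG}
If $h\in\LL_n$, then $Z:=Gh$ solves $\Box Z=h$, obeys $\|Z(t)\|_e\leqslant2\|h\|_\LL$, and has the three properties (\ref{mom}).
\end{Lemma}

\begin{proof}
The equation and the estimate are immediate. The first expression in (\ref{G}) vanishes for $t<-r$, and the second vanishes for $t>r$. Time reversal interchanges the two expressions, so $G$ preserves parity.

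Put $Z_j(x):=\int t^jZ\,dt$. By Hardy's inequality, $\int_{B_L}|Z(x,t)|\,dx\leqslant CL^{5/2}$. Since $Z$ is supported in $D$,
\begin{equation}\label{mean}
L^{-3}\int_{B_L}|Z_j|\,dx\leqslant CL^{j+1/2}\qquad\text{for all }L>0 .
\end{equation}
Testing $\Box Z=h$ against $t^j\varphi(x)$ with $\varphi\in C_0^\infty(\R^3)$, we get $\Delta Z_j=j(j-1)Z_{j-2}$ for $j<n$. Suppose that the lower moments vanish. Then $Z_j$ is harmonic in $\R^3$, and (\ref{mean}) gives
\[
|\partial^\alpha Z_j(0)|\leqslant C_\alpha L^{j+1/2-|\alpha|}\qquad\text{for all }L>0 .
\]
The exponent is never zero. Letting $L\to0$ or $L\to\infty$, we see that all derivatives at the origin vanish. So $Z_j=0$, and induction completes the proof.
\end{proof}

\pt Introduce the function
\[
\rho(x,t):=\frac{r^2-t^2}{2r}\ \text{ in }D,\qquad \rho:=0\ \text{ outside }D .
\]
The next inequality is known \cite{Kal}; we include a short proof.

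\begin{Lemma}\label{LK}
For $\psi\in H_0^n(-r,r)$ and $|t|<r$,
\[
|\psi(t)|\leqslant\frac{\rho^{\,n-1/2}}{(n-1)!}\,\|\psi^{(n)}\|_{L_2}.
\]
\end{Lemma}

\begin{proof}
It suffices to take $\psi\in C_0^\infty(-r,r)$. The map $\gamma(t):=(r+t)/(r-t)$ sends $(-r,r)$ onto $(0,\infty)$, and $\gamma/\gamma'=\rho$. Write $\psi=(\gamma')^{1/2-n}\,\Psi\circ\gamma$. Bol's identity for linear fractional maps reads
\[
\psi^{(2n)}=(\gamma')^{1/2+n}\,\Psi^{(2n)}\circ\gamma .
\]
(It is checked directly for affine maps and for $t\mapsto-1/t$, and it is preserved under composition.) Hence $\int\psi\psi^{(2n)}=\int\Psi\Psi^{(2n)}$, that is, $\|\psi^{(n)}\|=\|\Psi^{(n)}\|$. Taylor's formula at $0$ gives $|\Psi(s)|\leqslant s^{n-1/2}\|\Psi^{(n)}\|/(n-1)!$. Substitute $s=\gamma(t)$.
\end{proof}

\pt Call $r_0$ \emph{admissible} if $\int_\R m(\max(r_0,|t|))\,dt\leqslant1/8$. All sufficiently large $r_0$ are admissible.

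\begin{Lemma}\label{Lkey}
Let $q\in\Q$, let $r_0$ be admissible, and let $\phi\in C_0(\R^3\setminus\{0\})$. For every $n\geqslant1$ there are a tempered control $g_n$ and a function $V_n$, even in $t$ and supported in $D$, such that
\begin{equation}\label{key}
V_n+U^{g_n}=Eh_n,\qquad h_n:=\phi\rho^n+1_{r\leqslant r_0}\,qV_n .
\end{equation}
With a constant $C$ independent of $n$, they obey
\begin{align}
&\|X_Lg_n\|\leqslant CL^n\qquad(L>0),\label{keyg}\\
&|V_n(x,t)|\leqslant n\,\rho^{\,n-1/2}\beta_n(x),\qquad\|\beta_n\|_{L_2(B_{r_0})}\leqslant C .\label{keyV}
\end{align}
\end{Lemma}

\begin{proof}
{\bf 1.} By Rodrigues' formula,
\[
h:=\partial_t^n(\phi\rho^n)=(-1)^nn!\,\phi(x)P_n(t/r)\,1_D ,
\]
where $P_n$ is the Legendre polynomial. So $h\in\LL_n$, and $\|h\|_\LL\leqslant Cn!$ because $|P_n|\leqslant1$.

Put $q_0:=1_{r>r_0}q$. Since $q_0$ does not depend on $t$, Lemma \ref{LG} and (\ref{hardy}) show that $q_0G$ maps $\LL_n$ into itself with norm at most $1/2$. Define
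\[
k:=(I+q_0G)^{-1}h,\qquad Z:=Gk,\qquad f:=X^0Nk\in\F .
\]
Then $Z$ has the properties (\ref{mom}), and $\sup_t\|Z(t)\|_e+\|f\|\leqslant Cn!$.

We have $Z=E_+k-U_0^f$ and $k=h+1_{r\leqslant r_0}qZ-qZ$. Uniqueness for (\ref{volt}) gives
\begin{equation}\label{Z}
Z+U^f=E(h+1_{r\leqslant r_0}qZ).
\end{equation}

{\bf 2.} Let $J$ be integration from $-\infty$, in $t$ or in $\tau$. Put $V_n:=J^nZ$ and $g_n:=J^nf$. The operator $J^n$ is a superposition of delays, and on each set $\{t+r<L\}$ only a bounded range of delays contributes. So $J^n$ commutes with $E$ and with $f\mapsto U^f$. Applying it to (\ref{Z}), we obtain (\ref{key}).

Young's inequality gives $\|X_Lg_n\|\leqslant L^n\|f\|/n!$, which is (\ref{keyg}). By (\ref{mom}), for almost every $x$ the function $V_n(x,\cdot)$ is even, vanishes outside $[-r,r]$, and belongs to $H_0^n(-r,r)$. Lemma \ref{LK} gives the first part of (\ref{keyV}) with $\beta_n(x):=\|Z(x,\cdot)\|_{L_2}/n!$. The second part follows from Hardy's inequality.
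\end{proof}

\subsubsection*{Density of states}

\pt Lemma \ref{Lkey} will be used together with a lemma on moments.

\begin{Lemma}\label{Lmom}
Let $v\in L_2^{\rm loc}(\R^4)$ and $b>0$. Suppose that for every $\phi\in C_0(\R^3\setminus\{0\})$
\[
\Big|\iint\phi\rho^nv\,dx\,dt\Big|\leqslant C_\phi\,n\,b^n,\qquad n\geqslant1 .
\]
Then $v+\check v=0$ in $\{\rho>b\}$.
\end{Lemma}

\begin{proof}
Let $\mu$ be the image of the measure $1_D\phi v\,dx\,dt$ under $\rho$. It is a finite signed measure with compact support in $[0,\infty)$. Its Cauchy transform $\sum_n\zeta^{-n-1}\int\lambda^nd\mu(\lambda)$ extends analytically to $|\zeta|>b$. By the Stieltjes inversion formula, $\mu=0$ on $(b,\infty)$.

Thus $v$ is orthogonal to all products $\phi(x)\chi(\rho)$ with $\chi\in C_0(b,\infty)$. Since $(x,\rho)$ determines $(x,|t|)$, the even part of $v$ vanishes in $\{\rho>b\}$.
\end{proof}

In $D$ we have $\rho=s-s^2/(2r)$ with $s:=r-|t|$, and this expression increases in $s\in[0,r]$ and in $r$. Consequently,
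\begin{align}
&\rho\leqslant a-\frac{a^2}{2r_0}&&\text{if }r\leqslant r_0\text{ and }r-|t|\leqslant a\leqslant r_0;\label{g1}\\
&\rho>b&&\text{if }r-|t|>a'>b\text{ and }r\text{ is large enough}.\label{g2}
\end{align}
We also need the Holmgren--John--Tataru theorem \cite{Tat}; see \cite{KKL,LL} for its global form. Mollification in $t$ reduces $L_2$-solutions to $H^1$-solutions.

\begin{Proposition}\label{UC}
Let $q=q(x)$ be bounded, and let an open set $\Omega\subset\R^3$ contain the segment $[x',x]$ of length $d$. Let $v\in L_2^{\rm loc}$ solve $(\Box+q)v=0$ in $\Omega\times\R$. If $v$ vanishes near $\{x'\}\times[t-d,t+d]$, then it vanishes near $(x,t)$.
\end{Proposition}

\pt We can now prove controllability.

\begin{Theorem}\label{T3}
For every $q\in\Q$ and $\xi>0$, the set $W\CC^\xi$ is dense in $\HH^\xi$.
\end{Theorem}

\begin{proof}
{\bf 1.} Let $y\in\HH^\xi$ be orthogonal to $W\CC^\xi$, and put $c(t):=\cos(t\sqrt H)y$. Let $r_0$ be admissible, and let $b\geqslant\xi$ be an upper bound of $\rho$ on $\supp c\cap\{r\leqslant r_0\}$. We claim that
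\begin{equation}\label{claim}
c=0\quad\text{in }\{\rho>b\}.
\end{equation}
Differentiate (\ref{key}) in $t$ at $t=0$. Since $V_n$ is even, (\ref{duh}) gives
\[
Wg_n=\int_{-\infty}^0\cos(t\sqrt H)h_n(t)\,dt\in\HH .
\]
Hence $X^\xi g_n=g_n-X_\xi g_n\in\CC^\xi$. As $h_n$ and $c$ are even,
\[
\frac12\iint h_nc=(Wg_n,y)=(WX_\xi g_n,y).
\]
By (\ref{keyg}), the right side is $O(\xi^n)$. By (\ref{keyV}), $\iint_{r\leqslant r_0}qV_nc=O(nb^n)$. Thus $\iint\phi\rho^nc=O(nb^n)$, and Lemma \ref{Lmom} gives (\ref{claim}).

{\bf 2.} Since $\rho\leqslant r/2$, we may take $b=\max(\xi,r_0/2)$. At $t=0$ we have $\rho=r/2$, so $y=0$ for $r>2b$. Thus $y$ has compact support.

{\bf 3.} Suppose $y\ne0$, and let $a>\xi$ be the maximum of $r$ on $\supp y$. Then $c$ is supported in $\{r-|t|\leqslant a\}$. Take an admissible $r_0\geqslant a$. By (\ref{g1}), relation (\ref{claim}) holds with
\[
b=\max\Big(\xi,\ a-\frac{a^2}{2r_0}\Big)<a .
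\]
Fix $a'\in(b,a)$. By (\ref{g2}), $c$ vanishes for $|t|<r-a'$ and large $r$. Given $x$ with $|x|>a'$, apply Proposition \ref{UC} with $t=0$, $x'=\lambda x$ and large $\lambda$. It shows that $y$ vanishes near $x$. This contradicts the choice of $a$.
\end{proof}

For $q=0$, the operator $W^*$ is a multiple of the derivative of the Radon transform. So the following statement extends Helgason's theorem to all potentials of class $\Q$.

\begin{Corollary}
Let $q\in\Q$, $\xi>0$, and $(1+r)^My\in\HH$ for all $M$. If $W^*y=0$ for $\tau>\xi$, then $y=0$ for $r>\xi$.
\end{Corollary}

\begin{proof}
For $g\in\CC^\xi$, estimate (\ref{tri}) and the decay of $y$ give $(Wg,y)=\lim_{T\to\infty}(WX_Tg,y)=0$. Apply Theorem \ref{T3}.
\end{proof}

\section{Inverse problem}

\subsubsection*{Model space and solving IP}

\pt The next lemma is a standard step of the BC-method. We state it in a form that serves both theorems.

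\begin{Lemma}\label{Lnest}
Let $\Omega\subset\R^3$ be open and $q_1,q_2\in L_\infty(\Omega)$. Let $W_1,W_2$ be linear maps from a linear space $\CC$ to $L_2(\Omega)$ with dense ranges. Assume the following.
\begin{enumerate}
\item[(i)] $\|W_1g\|=\|W_2g\|$ for all $g\in\CC$.
\item[(ii)] There are countably many open sets $\Omega_\alpha\subset\Omega$ that separate the points of $\Omega$, and subspaces $\CC_\alpha\subset\CC$, such that $\overline{W_j\CC_\alpha}=L_2(\Omega_\alpha)$ for $j=1,2$.
\item[(iii)] There is a set $\CC_0\subset\CC$ such that the functions $W_1g$, $g\in\CC_0$, do not all vanish on a common set of positive measure. Each $g\in\CC_0$ has a $g''\in\CC$ with $(\Delta-q_j)W_jg=W_jg''$ in $\Omega$ for $j=1,2$.
\end{enumerate}
Then $q_1=q_2$ almost everywhere in $\Omega$.
\end{Lemma}

\begin{proof}
The map $W_1g\mapsto W_2g$ extends to a unitary operator in $L_2(\Omega)$. By (ii), it commutes with the indicators of the $\Omega_\alpha$. The Borel sets whose indicators commute with it form a $\sigma$-algebra. A countable separating family of Borel sets generates all Borel sets \cite{Mac}. So the operator commutes with all multiplications, and it is multiplication by a function $\sigma$ with values $\pm1$.

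For $g\in\CC_0$, the functions $W_jg$ belong to $H^2_{\rm loc}$ and hence are continuous. On the open set $\{W_1g\ne0\}$, the function $\sigma=W_2g/W_1g$ is therefore locally constant. There
\[
q_2W_2g=\Delta W_2g-W_2g''=\sigma(\Delta W_1g-W_1g'')=q_1W_2g ,
\]
so $q_1=q_2$. By (iii), these open sets cover almost all of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $R_1^\xi=R_2^\xi$. We apply Lemma \ref{Lnest} with $\Omega=\{r>\xi\}$ and $\CC=\CC_1^\xi=\CC_2^\xi$. The ranges are dense by Theorem \ref{T3}, and (i) holds by Lemma \ref{Ltemp}.

For (ii), take the exteriors of the balls $B_\eta(z)\supset B_\xi$ with rational $z$ and $\eta$. They separate points, because two distinct points have different distances to a suitable $z$ arbitrarily close to $0$. Let $\CC_\alpha$ consist of the $g\in\CC$ that vanish for $\tau<\eta+z\cdot\omega$. Since $\eta+z\cdot\omega\geqslant\xi$, moving the origin to $z$ turns $\CC_\alpha$ into the whole space $\CC^\eta$ of the shifted potential. So Theorem \ref{T3} gives (ii).

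For (iii), take $\CC_0=C_0^\infty((\xi,\infty)\times S^2)$ and $g''=g_{\tau\tau}$. The equation follows from $u^{g_{\tau\tau}}=u^g_{tt}$. By Theorem \ref{T3} and (\ref{tri}), the restrictions of $W_1\CC_0$ are dense in $L_2(\Omega\cap B_L)$ for every $L$. This gives the remaining condition.
\end{proof}

\pt Suppose that $q-q_*$ is rapidly decreasing, where $q_*\in\Q$ is known. The proof above recovers $q$ from $R^\xi$ as follows.

\smallskip
\noindent{\bf Step 1.} Find $\CC^\xi$ from $q_*$. Find the form $\langle g,g'\rangle:=(Wg,Wg')$ on it by (\ref{gram}) and polarization. Factor out the null vectors and complete. By Theorem \ref{T3}, the resulting \emph{model space} is an isometric copy of $\HH^\xi$.

\smallskip
\noindent{\bf Step 2.} In the model space, find the projections onto the closures of the subspaces $\CC_\alpha$. They generate a projection-valued measure $Y$ on $\{r>\xi\}$, which is the copy of multiplication by indicators. The density of the measure $\langle Y(dx)g,g'\rangle$ is the product $Wg\cdot Wg'$.

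\smallskip
\noindent{\bf Step 3.} For $g\in\CC_0$, on the set where $Wg\neq0$, compute
\[
q=\frac{\Delta|Wg|}{|Wg|}-\frac{Wg\cdot Wg_{\tau\tau}}{(Wg)^2}.
\]

\subsubsection*{Limited aperture}

\pt The first lemma allows us to replace controls at infinity by sources at a finite distance.

\begin{Lemma}\label{Lrunge}
Let $q\in\Q$, $\xi>0$, and let $K\subset\R^3$ be compact. Let $\Phi\in L_2(\R^4)$ have compact support in $K\times\R$, and let $\iint\Phi U^f=0$ for all $f\in\F^\xi$. Then $\iint\Phi\,Eh=0$ for every $h\in C_0^\infty(\R^4)$ supported in
\[
S_\xi:=\{(x,t)\mid x\ne0,\ \ t+|x|>\xi,\ \ \lambda x\notin K\text{ for all }\lambda\geqslant1\}.
\]
\end{Lemma}

\begin{proof}
{\bf 1.} Let $v$ be the solution of $(\Box+q)v=\Phi$ that vanishes for large $t$. Since $\iint\Phi\,Eh=\iint vh$, we have to show that $v=0$ in $S_\xi$. Proposition \ref{UC}, applied along rays, gives
\begin{equation}\label{rays}
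v=0\text{ for }t+r>a'\text{ and large }r\quad\Longrightarrow\quad v=0\text{ in }S_{a'} .
\end{equation}
Fix $r_1$ with $K\subset B_{r_1}$. Let $a$ be the least number in $[\xi,\infty)$ such that $v=0$ in $\{r>r_1,\ t+r>a\}$. It exists by the finite speed of propagation. By (\ref{rays}), it suffices to prove $a=\xi$. Suppose that $a>\xi$.

{\bf 2.} Take an admissible $r_0>\max(a,r_1)+1$. Take a smooth function $\chi(x)$ that equals $0$ for $r\leqslant r_0-1$ and $1$ for $r\geqslant r_0$. Put $\tilde v:=\chi v$ and $\tilde\Phi:=(\Box+q)\tilde v\in L_2^{\rm loc}$. Both functions are supported in $\{t+r\leqslant a,\ t<0\}$, and $\tilde\Phi=0$ for $r>r_0$.

The supports of $\tilde v$ and $Eh_n$ have compact intersection, and so do the supports of $(1-\chi)v$ and $U^{g_n}$. Green's formula and the hypothesis give
\[
\iint\tilde\Phi\,Eh_n=\iint\tilde vh_n,\qquad
\iint\tilde\Phi\,U^{g_n}=\iint\Phi\,U^{g_n}=\iint\Phi\,U^{X_\xi g_n}.
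\]
Multiplying (\ref{key}) by $\tilde\Phi$ and integrating, we therefore obtain
\[
\iint\phi\rho^n\tilde v=\iint_{r\leqslant r_0}(\tilde\Phi-q\tilde v)V_n+\iint\Phi\,U^{X_\xi g_n}.
\]

{\bf 3.} By (\ref{keyg}), (\ref{keyV}) and (\ref{g1}), the right side is $O(nb^n)$ with $b=\max(\xi,\,a-a^2/(2r_0))<a$. Since $\tilde v=0$ for $t\geqslant0$, Lemma \ref{Lmom} gives $\tilde v=0$ in $\{\rho>b\}$. Fix $a'\in(b,a)$. By (\ref{g2}), $v=0$ for $t+r>a'$ and large $r$. Now (\ref{rays}) contradicts the minimality of $a$.
\end{proof}

\pt The second lemma is the usual local uniqueness theorem of the BC-method (cf.\ \cite{B97,KKL}), here for bounded potentials.

\begin{Lemma}\label{Lloc}
Let $O=B_\delta(z_0)$. Suppose that the operators $1_O\cos(t\sqrt{H_j})1_O$, $j=1,2$, coincide for $|t|<2T$. Then $q_1=q_2$ almost everywhere in $B_{\delta+T}(z_0)$.
\end{Lemma}

\begin{proof}
We apply Lemma \ref{Lnest} with
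\[
\Omega=B_{\delta+T}(z_0),\qquad \CC=\CC_0=C_0^\infty(O\times(-T,0)),
\]
the maps $h\mapsto\int\cos(t\sqrt{H_j})h(t)\,dt$, and $h''=h_{tt}$. Condition (i) follows from $2\cos\alpha\cos\beta=\cos(\alpha+\beta)+\cos(\alpha-\beta)$.

Let $B_{\delta'}(z)\subset O$ and $0<T'\leqslant T$. The sources supported in $B_{\delta'}(z)\times(-T',0)$ produce a dense subset of $L_2(B_{\delta'+T'}(z))$. Indeed, let $y$ be orthogonal to this subset. Then the even solution $\cos(t\sqrt{H_j})y$ vanishes in $B_{\delta'}(z)\times(-T',T')$, and Proposition \ref{UC} gives $y=0$ in $B_{\delta'+T'}(z)$.

Such balls with rational parameters separate the points of $\Omega$. This verifies the remaining assumptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
{\bf 1.} Let $\mathcal B(f,g)$ denote the integral in (\ref{Al}). It is defined for all controls with supports bounded below in $\tau$. It does not change if $f$ is delayed and $g$ is advanced by the same time. So the hypothesis gives $\mathcal B(f,g)=0$ whenever
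\begin{equation}\label{ap}
\supp f\subset[\xi_1,\infty)\times\overline{\Gamma_1},\quad \supp g\subset[\xi_2,\infty)\times\overline{\Gamma_2},\quad\xi_1+\xi_2\geqslant2\xi,
\end{equation}
and $f,g$ vanish for $\omega$ outside $\Gamma_1,\Gamma_2$ respectively.

Put $K:=\supp p$. Suppose that $\max_Kx\cdot(\omega_1+\omega_2)>2\xi$ for some $\omega_j\in\Gamma_j$. Put $z_j:=-L\omega_j$, where $L$ is so large that $z_j\notin K$ and
\begin{equation}\label{off}
(x-z_j)\cdot\omega\leqslant|x-z_j|-1\qquad\text{for }x\in K,\ \omega\notin\Gamma_j .
\end{equation}
Let $x_0$ be a maximum point on $K$ of the convex function
\[
\ell(x):=|x-z_1|+|x-z_2| .
\]
Since $\ell(x)\geqslant2L+x\cdot(\omega_1+\omega_2)$, we have $\ell(x_0)>2L+2\xi$. Put $\eta_j:=|x_0-z_j|-4\varepsilon$, where $\varepsilon\in(0,1/8)$ is so small that $\eta_j>0$ and $\eta_1+\eta_2>2L+2\xi$.

{\bf 2.} We claim that
\begin{equation}\label{two}
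\mathcal B(f,g)=0\qquad\text{for }f\in\F(z_1,\eta_1),\ g\in\F(z_2,\eta_2).
\end{equation}
Split $f$ and $g$ into the parts with directions inside and outside $\Gamma_1$ and $\Gamma_2$. The two inside parts satisfy (\ref{ap}) with $\xi_j=\eta_j-L$.

Suppose next that $f$ vanishes for $\omega\in\Gamma_1$. By (\ref{speed}) and (\ref{off}), the integrand of $\mathcal B(f,g)$ can be nonzero at $x\in K$ only if
\[
t\geqslant\eta_1-|x-z_1|+1\qquad\text{and}\qquad -t\geqslant\eta_2-|x-z_2| .
\]
Adding these inequalities gives $\ell(x)\geqslant\ell(x_0)+1-8\varepsilon$, which is impossible. The same argument applies if $g$ vanishes for $\omega\in\Gamma_2$. This proves (\ref{two}).

{\bf 3.} We have $\ell(x_0)>\min\ell=\ell(z_1)=\ell(z_2)$. By convexity, there is a ball $O\subset B_\varepsilon(x_0)$ on which $\ell>\ell(x_0)$. Again by convexity, for $x\in O$ the rays $\{z_j+\lambda(x-z_j)\mid\lambda\geqslant1\}$ miss $K$. Also, $t+|x-z_j|>\eta_j$ for $x\in O$ and $t>-3\varepsilon$. So Lemma \ref{Lrunge}, with the origin at $z_j$ and delay $\eta_j$, applies to any $h,h'\in C_0^\infty(O\times(-3\varepsilon,\infty))$.

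We use it twice. Each time we may cut off $\Phi$ at a large negative time, since before that time all the waves paired with $\Phi$ vanish on $K$. First take the origin $z_1$, the potential $q_1$, and $\Phi=p(x)u_2^g(x,-t)$. By (\ref{two}),
\[
0=\iint p\,(E_1h)(x,t)\,u_2^g(x,-t)=\iint p\,(\partial_tE_1h)(x,-t)\,U_2^g(x,t).
\]
Then take the origin $z_2$, the potential $q_2$, and $\Phi=p(x)(\partial_tE_1h)(x,-t)$. We get
\[
\iint p\,(\partial_tE_1h)(x,-t)\,(E_2h')(x,t)=0 .
\]

{\bf 4.} We have $E_2h-E_1h=E_2(pE_1h)$, and $E_2$ is symmetric with respect to the pairing $\iint k(x,-t)h'(x,t)$. So the last equality means
\[
\iint\big(\partial_t(E_2-E_1)h\big)(x,-t)\,h'(x,t)=0 .
\]
By (\ref{duh}), the operators $1_O\cos(t\sqrt{H_j})1_O$ coincide for $|t|<6\varepsilon$. Lemma \ref{Lloc} with $T=3\varepsilon$ gives $p=0$ near $x_0$. This contradicts $x_0\in\supp p$.
\end{proof}

\subsubsection*{Comments}

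\pt In the linearized problem, rapid decay cannot be replaced by any fixed power. By (\ref{free}) and (\ref{Al}), the term of $R^\xi$ that is linear in $q$ involves only integrals of $q$ over planes $x\cdot(\omega+\theta)=\tau+\tau'\geqslant2\xi$. These planes miss $B_\xi$.

Take the classical example $q=1_{r>\xi}\,r^{-l-1}Y_l(\omega)\in\Q$, where $Y_l$ is a spherical harmonic of degree $l\geqslant2$. This function is harmonic outside the ball. So its integral over a plane at distance $s>\xi$ from the origin is affine in $s$. The integral is also proportional to $s^{1-l}$, and therefore vanishes.

This is not a counterexample to the nonlinear problem. We have neither proved nor disproved Theorem \ref{T1} for arbitrary $q_1,q_2\in\Q$, with no condition on the difference.

\pt Theorem \ref{T2} allows arbitrarily small apertures, but its data still depend on five variables. Our argument does not cover pure backscattering, where $\omega_1=\omega_2$ and only three variables remain.

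\bigskip
\noindent{\bf Key words:} time-domain inverse scattering, potentials without compact support, support theorem, controllability, boundary control method.

\smallskip
\noindent{\bf MSC:} 35R30, 35L05, 35P25, 44A12, 93B05.

\end{document}
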